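\documentclass[12pt,envcountsect,runningheads]{llncs}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\bw}{\operatorname{bw}_2}

\title{Drawing Unit Disk Graphs with Unknown Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
It is known that an $n$-vertex unit disk graph, given without coordinates, can be
drawn in polynomial time so that non-adjacent vertices are at distance at least
$1$ and every edge has length $O(\log^{5/2} n)$ [Pemmaraju and Pirwani, ESA 2007].

We improve this bound to $\log^{9/8+o(1)} n$. More generally, we obtain the same
approximation ratio for placing an arbitrary graph on the two-dimensional grid so
as to minimize the longest edge. For that problem Vempala [FOCS 1998] gave the
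ratio $O(\log^{7/2} n)$.
\end{abstract}

\section{Introduction}

A graph is a \emph{unit disk graph} if its vertices can be placed in the plane so
that two of them are adjacent exactly when their distance is at most $1$. Such
graphs are the standard model of a wireless network. Many algorithms for them,
geometric routing for example, use the positions of the vertices. Often only the
graph is available, and recovering positions from it is NP-hard~\cite{BK98}.

Moscibroda, O'Dell, Wattenhofer and Wattenhofer~\cite{MOWW04} therefore asked how
well positions can be recovered approximately. The \emph{quality} of a map
$V(G)\to\R^2$ is the length of the longest edge divided by the smallest distance
between two non-adjacent vertices. The true positions have quality at most $1$.
The best guarantee that we know of in the literature is the bound
$O(\log^{5/2}n)$ of Pemmaraju and Pirwani~\cite{PP11}.

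Behind this question lies a layout problem for general graphs. The
\emph{two-dimensional bandwidth} $\bw(G)$ is the minimum, over all injections
$V(G)\to\Z^2$, of the Euclidean length of the longest edge. Vempala~\cite{Vem98}
gave an $O(\log^{7/2}n)$-approximation for it. We prove the following.

\begin{theorem}[Main result]\label{thm:main}
There is a randomized algorithm which, given an $n$-vertex graph $G$, computes in
expected polynomial time an injection $V(G)\to\Z^2$ in which every edge has
length $O(\log^{9/8} n\,(\log\log n)^9)\cdot\bw(G)$.
\end{theorem}

\subsection{Applications}

A unit disk graph can be contracted, without knowing its coordinates, to a graph
of constant two-dimensional bandwidth. This gives our bound for the first
problem.

\begin{corollary}\label{cor:udg}
Given only the adjacency matrix of an $n$-vertex unit disk graph, one can compute
in expected polynomial time a map into the plane of quality
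$O(\log^{9/8} n\,(\log\log n)^9)$.
\end{corollary}

These results narrow the gap for both problems but do not close it. We prove no
lower bound, and we do not claim that the exponent $9/8$ is optimal.

\subsection{Overview of the Algorithm}

A semidefinite program maps the vertices to a set $X$ in a Euclidean space of
high dimension, so that edges are short and a ball of radius $r$ contains
$O(\bw(G)^2r^2)$ points. We then need a map $f$ from this space to the plane that
has a small Lipschitz constant and sends few points of $X$ to any unit square.

We build $f$ in about $m=\log n$ steps, from coarse scales to fine ones. In the
step at scale $\rho$ we split $X$ into groups and move each group by at most
$\rho$ in each coordinate. Random moves would keep the expected density of the
image unchanged. We choose the moves by vector balancing, so that the maximum
density grows only by an additive term.

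Each step adds a function whose gradient has norm about $1$ on average over the
steps. Adding up these norms would give a Lipschitz constant of about $m$. We
instead make the new gradient nearly orthogonal to the current one, so that the
\emph{squares} of the norms add up and the Lipschitz constant is about
$\sqrt m$. For this the groups must be $\kappa=\sqrt m$ times longer in the
direction of the current gradient than in the other directions.

Long groups contain more points, which makes them harder to balance. To limit the
loss, we start from a steep linear function that vanishes on $X$. The norm of the
gradient then stays bounded from below as well as from above. So $f$ stretches
every group along its long direction, and the density grows by a term of about
$\sqrt\kappa$, rather than $\kappa$, in each step. Up to powers of $\log m$, the
resulting ratio is $\sqrt m\cdot(m\sqrt\kappa)^{1/2}=m^{9/8}$.

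\subsection{Related Work}

The algorithms in \cite{Vem98,MOWW04,PP11} combine Feige's volume-respecting
embeddings~\cite{Fei00} with a random projection. Kuhn, Moscibroda and
Wattenhofer~\cite{KMW04} showed that quality $\sqrt{3/2}-\varepsilon$ is NP-hard
to achieve.

Several of our ingredients are borrowed. The relaxation is a two-dimensional form
of that of Blum, Konjevod, Ravi and Vempala~\cite{BKRV00}. The passage from unit
disk graphs to grid layouts follows~\cite{PP11}, and uses an observation on
lenses from~\cite{CCJ90}. Lemma~\ref{lem:cores} is the usual region
growing~\cite{Awe85}. Charging each scale to the local growth of volume is the
idea of measured descent~\cite{KLMN05}, and a square-root dependence on this
growth appears in the work of Chang, Naor and Ren~\cite{CNR25}. Adding fine
oscillations whose first-order effect on lengths vanishes goes back to
Nash~\cite{Nas54}. Rounding one binary digit at a time by means of a discrepancy
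bound is from~\cite{LSV86}.

\subsection{Preliminaries}\label{sec:prelims}

Logarithms are binary, balls are closed, squares are axis-parallel, and points
are counted with multiplicity. A finite set $X\subset\R^N$ is
\emph{$D$-sparse}, where $D\ge1$, if $|X\cap B(z,r)|\le Dr^2$ for all $z\in\R^N$
and $r\ge1$. In Sections \ref{sec:groups}--\ref{sec:phases} we fix a $D$-sparse
set $X$ of $n$ points, where $n$ exceeds a suitable absolute constant. We put
\[
m=\lceil\log n\rceil,\qquad \lambda=\log m,\qquad k=\lceil8\lambda\rceil,\qquad
\kappa=\sqrt m,\qquad A=\lambda^5\sqrt m .
\]
Thus $k,A\le m$ and $2^{-k}\le m^{-8}$. With a \emph{scale} $\rho\ge1$ we
associate the lengths
\[
R=(m+1)\kappa\rho\le 2m^{3/2}\rho,\qquad S=20(k+1)\rho .
\]
All constants hidden in $O(\cdot)$ are absolute.

\paragraph{Squeezed norms}
For $a\in\R^N\setminus\{0\}$, let $T_a$ be the linear map that divides the
component parallel to $a$ by $\kappa$ and fixes $a^\perp$. Let
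$\|v\|_a=\|T_av\|$, and write $B_a(x,r)$ for the balls of this norm. We have
$\|v\|/\kappa\le\|v\|_a\le\|v\|$ and $\|a\|_a=\|a\|/\kappa$.

\paragraph{Loads}
Let $K$ be the density of $\sum_{l\ge1}2^{-l}\sin(2\pi\theta_l)$, where the
$\theta_l$ are independent and uniform in $[0,1)$. It is supported on $[-1,1]$.
Its Fourier transform is the product of Bessel functions
$\prod_{l\ge1}J_0(2^{-l}\omega)$. Since $|J_0|\le1$ and
$J_0(\omega)=O(|\omega|^{-1/2})$, this product decays faster than any power, so
$K$ is smooth. For $t\in\R^2$ let $K_\rho(t)=\rho^{-2}K(t_1/\rho)K(t_2/\rho)$.
This function is supported on $[-\rho,\rho]^2$, is bounded by $O(\rho^{-2})$, and
is $O(\rho^{-3})$-Lipschitz. For independent uniform $\theta,\theta'$, the
definition of $K$ gives
\begin{equation}\label{eq:kernel}
\E\,K_\rho\bigl(t-\rho(\sin2\pi\theta,\sin2\pi\theta')\bigr)=K_{2\rho}(t).
\end{equation}
For $f:\R^N\to\R^2$ define
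\[
\load_\rho(f)=\sup_{t\in\R^2}\sum_{x\in X}K_\rho(t-f(x)).
\]
Since $K_\rho=\Omega(\rho^{-2})$ on some square of side $\Omega(\rho)$, every
square $Q$ of side $\sigma\ge\rho/2$ satisfies
\begin{equation}\label{eq:count}
|\{x\in X:f(x)\in Q\}|=O(\sigma^2\load_\rho(f)).
\end{equation}

\section{Separated Groups in Sparse Sets}\label{sec:groups}

Fix a scale $\rho$. We first cut almost all of $X$ into pieces of radius at most
$R$. For $\Omega\subseteq\R^N$, let $\Omega^{+r}=\bigcup_{z\in\Omega}B(z,r)$.

\begin{lemma}[Cores]\label{lem:cores}
One can partition $X$ in polynomial time into a set $X'$ and $k$ families of
sets, called \emph{cores}, so that:
\begin{description}
\item{(i)} every core lies in $B(p,R-\kappa\rho)$ for some point $p$, its
\emph{center};
\item{(ii)} distinct cores in one family are at distance more than $\kappa\rho$;
\item{(iii)} $|X'\cap\Omega|\le2^{-k}|X\cap\Omega^{+2kR}|$ for every
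$\Omega\subseteq\R^N$.
\end{description}
\end{lemma}
\begin{proof}
One round processes a set $Z_0$ as follows. Start with $Z=Z_0$. While
$Z\ne\emptyset$, pick $p\in Z$ and the least integer $q\ge0$ with
\[
|Z\cap B(p,(q+1)\kappa\rho)|\le2\,|Z\cap B(p,q\kappa\rho)| .
\]
Since $n\le2^m$, we have $q\le m$. Remove the points of the larger ball from $Z$.
Those in the smaller ball form a core, and the others are put into a set $Z_1$.
The cores of the round satisfy (i) and (ii).

Each removed set has diameter at most $2R$, and at most half of it goes to $Z_1$.
Hence $|Z_1\cap\Omega|\le\frac12|Z_0\cap\Omega^{+2R}|$ for every $\Omega$. Run
$k$ rounds, the first on $X$ and each later one on the set left by its
predecessor. Let $X'$ be the last such set.
\qed
\end{proof}

Next we split a core into groups. A group need not have small diameter. It will
be enough that few pairs of its points are far apart. For $z\in\R^N$ define
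\[
\nu_z(r)=\log(1+|X\cap B(z,r)|),\qquad
s_\rho(z)=\bigl(\lambda+\nu_z(2R)-\nu_z(\rho/(2\kappa))\bigr)^{1/2}.
\]
The function $\nu_z$ is non-decreasing with values in $[0,m+1]$, and the ratio of
the two radii above is $2^{O(\lambda)}$. Telescoping gives, for every $z$,
\begin{equation}\label{eq:descent}
s_\rho(z)=O(\sqrt m),\qquad
\sum_{\rho\in\{1,2,4,\dots,2^m\}}s_\rho(z)^2=O(\lambda m).
\end{equation}

\begin{lemma}[Groups and their bumps]\label{lem:groups}
Let $C$ be a core with center $p$, and let $a\ne0$. In expected polynomial time
one can partition $C$ into \emph{groups}, give each group one of $O(\lambda^2)$
\emph{types}, and find for each group $\Gamma$ a smooth function
$\psi_\Gamma:\R^N\to[0,1]$, so that:
\begin{description}
\item{(i)} $\psi_\Gamma=1$ on $\Gamma$, and the support of $\psi_\Gamma$ lies in
$C^{+\kappa\rho/4}\subseteq B(p,R)$. Groups of the same type have disjoint
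supports.
\item{(ii)} $|\langle\nabla\psi_\Gamma(z),v\rangle|\le
O(s_\rho(z)/\rho)\,\|v\|_a$ for all $z,v$, and the Hessian of $\psi_\Gamma$ has
operator norm $O(m^2/\rho^2)$ everywhere.
\item{(iii)} The set $P_\Gamma=\{y\in X:\psi_\Gamma(y)>0\}$ contains at most
$D^2\rho^4$ ordered pairs $(y,y')$ with $\|y-y'\|_a>5S$.
\end{description}
\end{lemma}
\begin{proof}
Let $Y=X\cap B(p,R)$ and $r_j=\rho/\sqrt j$. The \emph{class} of $x\in C$ is the
least $j\in\{k,2k,4k,\dots\}$ with $|X\cap B_a(x,r_j)|\ge2^{-j}|Y|$. Every
$j\ge m$ satisfies this inequality. So all classes are below $2m$, and there are
$O(\lambda)$ of them. Fix a class $j$ and write $r=r_j$. Then
$\rho/(2\kappa)\le r\le\rho$. In this proof, distances are measured in
$\|\cdot\|_a$ unless stated otherwise.

Choose a maximal set $\mathcal N$ of points of class $j$ with pairwise distances
more than $2r$. The balls $B_a(u,r)$, $u\in\mathcal N$, are disjoint and lie in
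$B(p,R)$, so $|\mathcal N|\le2^j$. For each $y\in Y$ within distance $3r$ of
$\mathcal N$, let $\hat y$ be a nearest point of $\mathcal N$. If $x$ has class
$j$, then $\|x-\hat x\|_a\le2r$.

\emph{A projection.}
Let $\Pi$ be the product of a $k\times N$ standard Gaussian matrix with $T_a$.
Call a pair $(y,y')$, for which $\hat y$ and $\hat y'$ are defined, \emph{bad} if
$\|y-y'\|_a>5S$ and $\|\Pi\hat y-\Pi\hat y'\|_\infty\le2S$. We require that
\begin{equation}\label{eq:proj}
\|\Pi u-\Pi u'\|\le4\sqrt j\,\|u-u'\|_a\qquad\text{for all }u,u'\in\mathcal N,
\end{equation}
and that there are at most $D^2\rho^4$ bad pairs.

A standard Gaussian vector in $\R^k$ has norm more than $\sqrt k+3\sqrt j$ with
probability at most $e^{-9j/2}$. As $k\le j$, condition \eqref{eq:proj} fails
with probability at most $4^je^{-9j/2}\le1/4$. If $\|y-y'\|_a>5S$, then the $k$
coordinates of $\Pi\hat y-\Pi\hat y'$ are independent Gaussians with standard
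deviation at least $4S$. Such a pair is therefore bad with probability at most
$2^{-k}$. The expected number of bad pairs is at most
$2^{-k}D^2R^4\le D^2\rho^4/4$. So both requirements hold with probability at
least $1/2$, and we resample until they do.

\emph{The groups.}
For $q=0,\dots,k$, consider the partition of $\R^k$ into cubes of side $S$,
shifted by $20q\rho\,(1,\dots,1)$. Each coordinate of a given point is closer
than $10\rho$ to a wall for at most one $q$. So for every $x$ of class $j$ we can
pick a $q$ for which $\Pi\hat x$ is at least $10\rho$ away from all walls. The
type of $x$ is $(j,q)$. A group consists of the points $x$ of one type for which
$\Pi\hat x$ lies in one cube.

If $x,x'$ belong to different groups of the same type, then
$\|\Pi\hat x-\Pi\hat x'\|\ge20\rho$. By \eqref{eq:proj} we get
$\|\hat x-\hat x'\|_a\ge5r$, and hence $\|x-x'\|_a\ge r$.

\emph{The bumps.}
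For a group $\Gamma$ let $\eta=r/(50m)$ and
\[
\delta(z)=-\eta\ln\sum_{x\in\Gamma}
\exp\Bigl(-\tfrac1\eta\sqrt{\|z-x\|_a^2+\eta^2}\Bigr).
\]
This differs from the distance between $z$ and $\Gamma$ by at most
$\eta m=r/50$. Each square root is $1$-Lipschitz for $\|\cdot\|_a$ and has
Hessian of norm at most $1/\eta$. The gradient of $\delta$ is a weighted average
of their gradients. The Hessian of $\delta$ is the same average of their
Hessians, minus $1/\eta$ times the covariance of their gradients. So $\delta$ is
$1$-Lipschitz for $\|\cdot\|_a$, and its Hessian has norm at most $2/\eta$.

Fix a smooth $h:\R\to[0,1]$ that equals $1$ on $(-\infty,1/10]$ and $0$ on
$[1/5,\infty)$, and let $\psi_\Gamma=h(\delta/r)$. Then $\psi_\Gamma=1$ on
$\Gamma$, and its support is within distance $r/4$ of $\Gamma$. This proves (i).

The Hessian of $\psi_\Gamma$ has norm $O(m/r^2)=O(m^2/\rho^2)$, and
$\psi_\Gamma$ is $O(\sqrt j/\rho)$-Lipschitz for $\|\cdot\|_a$. To prove (ii) it
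remains to show that $j=O(s_\rho(z)^2)$ for $z$ in the support. This is clear if
$j=k$. Otherwise take $x\in\Gamma$ with $\|z-x\|_a\le r/4$. The ball
$B_a(x,r_{j/2})=B_a(x,\sqrt2\,r)$ contains both $x$ and $B(z,\rho/(2\kappa))$.
Also $Y\subseteq B(z,2R)$. By the minimality of $j$,
\[
2^{\nu_z(\rho/(2\kappa))-1}\le|X\cap B_a(x,r_{j/2})|<2^{-j/2}|Y|
\le2^{-j/2+\nu_z(2R)} .
\]
Hence $j\le2s_\rho(z)^2$.

Finally, let $y\in P_\Gamma$, and take $x\in\Gamma$ within distance $r/4$ of $y$.
Then $\|y-\hat y\|_a\le9r/4$, so $\|\hat y-\hat x\|_a\le9r/2$. By \eqref{eq:proj},
$\|\Pi\hat y-\Pi\hat x\|\le18\rho$. Thus the points $\Pi\hat y$, $y\in P_\Gamma$,
lie in a cube of side $S+36\rho\le2S$. Every pair counted in (iii) is therefore
bad.
\qed
\end{proof}

\section{Computing Nearly Orthogonal Perturbations}\label{sec:perturb}

By adding a coordinate, we may assume that $X$ lies in the hyperplane $z_N=0$.
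This keeps $X$ $D$-sparse. We construct smooth maps
$f^i=(f^i_1,f^i_2):\R^N\to\R^2$, for $i=0,\dots,m+1$, starting from
\[
f^0_1(z)=f^0_2(z)=Az_N .
\]
For $i<0$ we let $f^i=f^0$. Step $i$, where $0\le i\le m$, uses the scale
$\rho=\rho_i=2^{m-i}$ and does the following.
\begin{enumerate}
\item Compute the cores of Lemma~\ref{lem:cores}.
\item For each $c\in\{1,2\}$ and each core with center $p$, apply
Lemma~\ref{lem:groups} with $a=\nabla f^{i-k}_c(p)$. Let $\mathcal G_c$ be the
set of all groups obtained for the coordinate $c$. We regard $\mathcal G_1$ and
$\mathcal G_2$ as disjoint.
\item Choose a \emph{phase} $\xi_\Gamma\in[0,1)$ for every group, and set
\[
f^{i+1}_c=f^i_c+\phi^i_c,\qquad
\phi^i_c(z)=\rho\sin\Bigl(2\pi\sum_{\Gamma\in\mathcal G_c}
\xi_\Gamma\psi_\Gamma(z)\Bigr).
\]
\end{enumerate}
A \emph{layer} consists of the groups that share a coordinate, a family of cores,
and a type. There are $O(\lambda^3)$ layers. By Lemmas \ref{lem:cores}(ii) and
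\ref{lem:groups}(i), the bumps in one layer have disjoint supports.

The phases will be chosen in Section~\ref{sec:phases}. The two lemmas below hold
for every choice. The first shows in particular that $a\ne0$, so the construction
is well defined.

\begin{lemma}[The gradient keeps its norm]\label{lem:gradient}
For all $i,c,z$ we have $A/2\le\|\nabla f^i_c(z)\|\le2A$. Moreover, if $p$ and
$a$ are used in step $i$ for the coordinate $c$, then
$\|\nabla f^i_c(z)-a\|\le A/4$ for all $z\in B(p,R)$.
\end{lemma}
\begin{proof}
Fix $c$ and $z$, omit the subscript $c$, and write $s_i=s_{\rho_i}(z)$, with
$s_i=0$ for $i<0$. We use induction on $i$. The first assertion holds for $f^0$.
Suppose that it holds for $f^0,\dots,f^i$, so that steps $0,\dots,i$ are defined.

At most $O(\lambda^3)$ supports from one step contain any given point. So
Lemma~\ref{lem:groups}(ii) and the chain rule give, for $l\le i$,
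\begin{equation}\label{eq:phi}
\|\nabla\phi^l(z)\|=O(\lambda^3s_l),\qquad
\|\nabla^2\phi^l\|\le O(\lambda^6m+\lambda^3m^2)/\rho_l\le m^3/\rho_l .
\end{equation}
Summing over $l<i-k$, the Hessian of $f^{i-k}$ has norm at most
$2^{-k}m^3/\rho_i\le1/R$. Hence, if $z\in B(p,R)$, then
$\|\nabla f^{i-k}(z)-a\|\le1$, and
\begin{equation}\label{eq:recent}
\|\nabla f^i(z)-a\|\le e_i,\qquad\text{where}\quad
e_i=1+O(\lambda^3)\sum_{l=i-k}^{i-1}s_l .
\end{equation}
By \eqref{eq:descent}, $e_i=O(\lambda^4\sqrt m)\le A/4$. This is the second
assertion for step $i$.

Let $\Gamma$ be a group of step $i$ whose support contains $z$, and let $a$ be
the vector used for its core. We have $\|a\|_a\le2A/\kappa$, so
\eqref{eq:recent} gives $\|\nabla f^i(z)\|_a\le2A/\kappa+e_i$. Apply
Lemma~\ref{lem:groups}(ii) with $v=\nabla f^i(z)$ to each such $\Gamma$. This
yields
\[
|\langle\nabla\phi^i(z),\nabla f^i(z)\rangle|=O(\lambda^3s_i)\,(A/\kappa+e_i).
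\]
The same holds for all earlier steps. Expanding the squares one step at a time,
\[
\Bigl|\,\|\nabla f^{i+1}(z)\|^2-A^2\Bigr|
\le O(\lambda^3)\sum_{l=0}^is_l\,\bigl(A/\kappa+e_l+\lambda^3s_l\bigr).
\]
By \eqref{eq:descent} and the Cauchy--Schwarz inequality,
$\sum_ls_l=O(\sqrt\lambda\,m)$, and $\sum_ls_ls_{l-q}=O(\lambda m)$ for each
$q\ge0$. So the right-hand side is
\[
O\bigl(\lambda^{7/2}\sqrt m\,A+\lambda^8m\bigr)=O(\lambda^{-3/2})\,A^2\le A^2/2 .
\]
This proves the first assertion for $f^{i+1}$.
\qed
\end{proof}

The lower bound on the gradient keeps a group from collapsing along its long
direction.

\begin{lemma}[Few collisions within a group]\label{lem:collisions}
For every group $\Gamma$ of step $i$, the number of pairs
$(y,y')\in P_\Gamma^2$ with $\|f^i(y)-f^i(y')\|_\infty\le6\rho$ is
$O(\kappa\lambda^4D^2\rho^4)$.
\end{lemma}
\begin{proof}
Let $c,p,a$ be the coordinate, center and vector used for $\Gamma$. Call a pair
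\emph{near} if $\|y-y'\|_a\le5S$. By Lemma~\ref{lem:groups}(iii), all but
$D^2\rho^4$ pairs in $P_\Gamma^2$ are near. A ball $B_a(y,5S)$ is covered by
$O(\kappa)$ Euclidean balls of radius $10S$. Therefore
$|P_\Gamma|^2\le|P_\Gamma|\cdot O(\kappa DS^2)+D^2\rho^4$, which gives
$|P_\Gamma|=O(\kappa DS^2)$.

Let $(y,y')$ be a near pair with $|f^i_c(y)-f^i_c(y')|\le6\rho$. Let $\tau$ be
the length of the component of $y-y'$ parallel to $a$, so that
$\|y-y'\|\le\tau+5S$. The segment from $y$ to $y'$ lies in $B(p,R)$. Integrating
the gradient along it and using Lemma~\ref{lem:gradient},
\[
\frac A2\,\tau\le|\langle a,y-y'\rangle|\le6\rho+\frac A4(\tau+5S).
\]
Thus $\tau\le6S$ and $\|y-y'\|\le11S$. By sparsity, each $y$ has $O(DS^2)$ such
partners. The total is $O(\kappa D^2S^4)+D^2\rho^4$, and $S=O(\lambda\rho)$.
\qed
\end{proof}

\section{Computing Balanced Phases}\label{sec:phases}

We use the following algorithmic form of a theorem of Banaszczyk~\cite{Ban98}.

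\begin{theorem}[Bansal, Dadush, Garg \& Lovett \cite{BDGL18}]\label{thm:balance}
Given vectors $v_1,\dots,v_q\in\R^d$ of Euclidean norm at most $1$, one can find
in expected polynomial time signs $\varepsilon_1,\dots,\varepsilon_q\in\{-1,1\}$
with $\|\sum_l\varepsilon_lv_l\|_\infty=O(\sqrt{\log(2d)})$.
\end{theorem}

\begin{lemma}[Computing the phases]\label{lem:phases}
Consider step $i$, and let $M=\load_{2\rho}(f^i)$. In expected polynomial time
one can choose the phases so that
\[
\load_\rho(f^{i+1})\le(1+O(1/m))\,M+O(\lambda^8D\sqrt\kappa).
\]
\end{lemma}
\begin{proof}
Let $F(t)=\sum_{x\in X}K_\rho(t-f^{i+1}(x))$. Whatever the phases are, the term
of $x$ vanishes unless $\|t-f^i(x)\|_\infty\le2\rho$.

\emph{Random phases.}
First let the phases be independent and uniform. If $x\notin X'$, then for each
$c$ some $\Gamma\in\mathcal G_c$ has $\psi_\Gamma(x)=1$. So the two sums
$\sum_{\Gamma\in\mathcal G_c}\xi_\Gamma\psi_\Gamma(x)$ are independent and
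uniform modulo $1$. By \eqref{eq:kernel}, the term of $x$ has expectation
$K_{2\rho}(t-f^i(x))$. These expectations add up to at most $M$.

For the points of $X'$, apply Lemma~\ref{lem:cores}(iii) to
$\Omega=\{z:\|t-f^i(z)\|_\infty\le2\rho\}$. By Lemma~\ref{lem:gradient}, $f^i$
maps $\Omega^{+2kR}$ into a square of side $O(AkR)=O(\lambda m^{5/2}\rho)$. By
\eqref{eq:count}, $|X'\cap\Omega|=O(2^{-k}\lambda^2m^5\rho^2M)$. Each of these
points contributes $O(\rho^{-2})$. Therefore
\begin{equation}\label{eq:mean}
\E F(t)\le(1+O(1/m))\,M\qquad\text{for all }t.
\end{equation}

\emph{Encoding functions by vectors.}
Let $L_l=2^{-l}\rho\,\Z^2$. For $g:\R^2\to\R$, define a vector $V(g)$ with
coordinates indexed by the pairs $(l,t)$, where $0\le l\le k$ and $t\in L_l$. The
coordinate $(0,t)$ is $g(t)$. For $l\ge1$ the coordinate $(l,t)$ is
$g(t)-g(t^-)$, where $t^-$ is $t$ rounded down to $L_{l-1}$. The map $V$ is
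linear, and by telescoping,
\begin{equation}\label{eq:decode}
|g(t)|\le(k+1)\|V(g)\|_\infty\qquad\text{for all }t\in L_k .
\end{equation}

\emph{Fixing one digit.}
We fix the first $k$ binary digits of all phases in $O(\lambda^4)$ stages. Each
stage fixes one digit position for all groups of one layer. Encode these digits
by signs $\varepsilon_\Gamma$. The sets $P_\Gamma$ in a layer are disjoint, so
each term of $F$ depends on at most one of the signs. Hence the stage changes the
conditional expectation of $F$ by
\[
\sum_\Gamma\varepsilon_\Gamma g_\Gamma,\qquad\text{where}\quad
g_\Gamma=\sum_{y\in P_\Gamma}g_y .
\]
Here $g_y$ is half the difference between the two possible conditional
expectations of the term of $y$.

The function $g_y$ is bounded by $O(\rho^{-2})$, is $O(\rho^{-3})$-Lipschitz, and
vanishes unless $\|t-f^i(y)\|_\infty\le2\rho$. So for each $l$ the vector
$V(g_y)$ has $O(4^l)$ non-zero coordinates $(l,t)$, each of size
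$O(2^{-l}\rho^{-2})$. This gives $\|V(g_y)\|^2=O(\lambda\rho^{-4})$. Moreover,
$V(g_y)$ and $V(g_{y'})$ have disjoint supports if
$\|f^i(y)-f^i(y')\|_\infty>6\rho$. By Lemma~\ref{lem:collisions},
\[
\|V(g_\Gamma)\|^2=\sum_{y,y'\in P_\Gamma}\langle V(g_y),V(g_{y'})\rangle
=O(\kappa\lambda^5D^2).
\]

Tile the plane by squares of side $m^3\rho$, and assign each group $\Gamma$ to a
tile that meets $f^i(\Gamma)$. The set $P_\Gamma$ has diameter at most $2R$, and
$4AR+3\rho<m^3\rho$. So the non-zero coordinates $(l,t)$ of $V(g_\Gamma)$ have
$t$ in that tile or in one of its eight neighbors. Consequently the vectors
assigned to one tile involve only $O(m^64^k)=m^{O(1)}$ coordinates, and each
coordinate is involved for at most nine tiles. Apply Theorem~\ref{thm:balance} to
each tile separately. The resulting signs satisfy
\[
\Bigl\|\sum_\Gamma\varepsilon_\Gamma V(g_\Gamma)\Bigr\|_\infty
=O(\sqrt\lambda)\cdot O(\lambda^{5/2}D\sqrt\kappa)=O(\lambda^3D\sqrt\kappa).
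\]
By \eqref{eq:decode}, the stage changes the conditional expectation of $F(t)$ by
$O(\lambda^4D\sqrt\kappa)$ for each $t\in L_k$. By \eqref{eq:mean}, after all the
stages this conditional expectation is at most
$(1+O(1/m))M+O(\lambda^8D\sqrt\kappa)$.

\emph{The remaining digits.}
Set the remaining digits to zero. Any other choice of them would change each
$f^{i+1}(x)$ by $O(\lambda^32^{-k}\rho)$. Also, every $t\in\R^2$ is within
$2^{-k}\rho$ of some $t'\in L_k$. By \eqref{eq:count}, only $O(\rho^2M)$ points
can contribute to $F(t)$ or $F(t')$. Since $K_\rho$ is $O(\rho^{-3})$-Lipschitz,
$F(t)$ differs from the conditional expectation of $F(t')$ by
$O(\lambda^32^{-k}M)=O(M/m)$. This proves the bound.

As for the running time, each vector has polynomially many non-zero coordinates.
It suffices to compute them with inverse polynomial error, since this changes the
bound by $O(1)$. Each term of $F$ depends on the phases only through two sums of
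independent variables. The laws of these sums, and the kernel $K$, can be
computed to the required accuracy by discretized convolution.
\qed
\end{proof}

\begin{lemma}[Computing a map with few points per square]\label{lem:spread}
Given a $D$-sparse set $X$ of $n$ points, one can compute in expected polynomial
time an $O(\lambda^5m^{1/2})$-Lipschitz map $f:X\to\R^2$ that sends
$O(\lambda^8m^{5/4}D)$ points to each unit square.
\end{lemma}
\begin{proof}
Initially $\load_{2\rho_0}(f^0)=O(n/4^m)=O(1)$. Perform the $m+1$ steps with the
phases of Lemma~\ref{lem:phases}, and let $f=f^{m+1}$. Since
$\rho_i=2\rho_{i+1}$, $\rho_m=1$ and $(1+O(1/m))^{m+1}=O(1)$, we obtain
\[
\load_1(f)=O(m\lambda^8D\sqrt\kappa)=O(\lambda^8m^{5/4}D).
\]
The count now follows from \eqref{eq:count}, and the Lipschitz bound from
Lemma~\ref{lem:gradient}.
\qed
\end{proof}

\section{Putting Everything Together}

The sparse set comes from a relaxation in the style of \cite{BKRV00}.

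\begin{lemma}\label{lem:sdp}
Given a graph $G$ with at least one edge, one can compute in polynomial time an
$O(\bw(G)^2)$-sparse family of vectors $(x_v)_{v\in V(G)}$ such that
$\|x_u-x_v\|\le1$ for every edge $uv$.
\end{lemma}
\begin{proof}
For an integer $b\ge1$, consider the semidefinite program with the constraints
$\|x_u-x_v\|^2\le1$ for $uv\in E(G)$, and
\[
\sum_{v\in U}\|x_u-x_v\|^2\ge\frac{|U|^2}{36b^2}\qquad
\text{for all }u\in V(G)\text{ and }U\subseteq V(G)\text{ with }|U|\ge18b^2 .
\]
If $b\ge\bw(G)$, then an optimal layout scaled by $1/b$ is feasible. Indeed, let
$r^2=|U|/(18b^2)\ge1$. At most $(2br+1)^2\le9b^2r^2=|U|/2$ vertices are within
distance $r$ of $u$, so the sum is at least $r^2|U|/2$.

A violated constraint can be found by sorting the distances from each $u$. Using
the ellipsoid method for $b=1,2,\dots$, we thus find a solution with
$b\le\lceil\bw(G)\rceil$. (The numerical error only affects the constants.)

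Let $U$ be the set of vertices whose vectors lie in a ball of radius $r\ge1$. If
$|U|\ge18b^2$, then the constraint for $U$ and any $u\in U$ gives
$4r^2|U|\ge|U|^2/(36b^2)$. So in every case $|U|\le144b^2r^2$.
\qed
\end{proof}

\begin{theorem}[Main result, restated]
Given an $n$-vertex graph $G$, one can compute in expected polynomial time an
injection $V(G)\to\Z^2$ in which every edge has length
$O(\log^{9/8} n\,(\log\log n)^9)\cdot\bw(G)$.
\end{theorem}
\begin{proof}
The claim is trivial if $n$ is bounded or $G$ has no edges. Otherwise, apply
Lemma~\ref{lem:spread} to the vectors of Lemma~\ref{lem:sdp}. We get a map of
$V(G)$ to the plane in which edges have length $O(\lambda^5m^{1/2})$. Each unit
square receives at most $q^2$ vertices, for an integer
$q=O(\lambda^4m^{5/8}\bw(G))$.

For each $w\in\Z^2$, send the vertices that land in $w+[0,1)^2$ to distinct
points of $qw+\{0,\dots,q-1\}^2$. This is an injection, and every edge has length
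$O(q\lambda^5m^{1/2})=O(\lambda^9m^{9/8})\cdot\bw(G)$.
\qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:udg}]
Let $G$ be a unit disk graph. Take a maximal independent set $I$, and for each
vertex $v$ choose $c(v)\in I$ in its closed neighborhood $N[v]$. Let $H$ be the
graph on $I$ that joins $c(u)$ to $c(v)$ whenever $uv\in E(G)$ and
$c(u)\ne c(v)$. In the unknown realization of $G$, the points of $I$ are more
than $1$ apart, and the edges of $H$ have length at most $3$. Doubling the
coordinates and rounding down shows that $\bw(H)=O(1)$. So
Theorem~\ref{thm:main} gives an injection $g:I\to\Z^2$ in which the edges of $H$
have length at most $\ell=O(\log^{9/8} n\,(\log\log n)^9)$.

We next partition each set $c^{-1}(u)$ into at most $46$ cliques. This set lies
in a unit disk, so its independence number is at most $5$. If a set $W$ is not a
clique, take non-adjacent $v,v'\in W$ and split $W$ into
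\[
W\setminus N[v],\qquad (W\cap N[v])\setminus N[v'],\qquad W\cap N[v]\cap N[v'].
\]
The first two parts have smaller independence number than $W$, and we recurse on
them. The third lies in the intersection of two unit disks whose centers are more
than $1$ apart. The line through the centers cuts this lens into two halves, each
contained in a Reuleaux triangle of width $1$. So the third part is a union of
two cliques, which we find by $2$-coloring its complement. For independence
number at most $\alpha$, the number $t_\alpha$ of cliques produced satisfies
$t_1=1$ and $t_\alpha\le2t_{\alpha-1}+2$. Hence $t_5\le46$.

Place the cliques of $c^{-1}(u)$ at distinct points of $7g(u)+\{0,\dots,6\}^2$.
Non-adjacent vertices are then at distinct points of $\Z^2$, and every edge has
length $O(\ell)$. If an injective map is wanted, a small perturbation gives one.
\qed
\end{proof}

\begin{thebibliography}{MOWW04}

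\bibitem[Awe85]{Awe85}
B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM} 32, 1985.

\bibitem[Ban98]{Ban98}
W.~Banaszczyk. Balancing vectors and Gaussian measures of $n$-dimensional convex
bodies. \emph{Random Structures \& Algorithms} 12, 1998.

\bibitem[BDGL18]{BDGL18}
N.~Bansal, D.~Dadush, S.~Garg, and S.~Lovett. The Gram--Schmidt walk: a cure for
the Banaszczyk blues. In \emph{STOC}, 2018.

\bibitem[BK98]{BK98}
H.~Breu and D.~G. Kirkpatrick. Unit disk graph recognition is NP-hard.
\emph{Computational Geometry} 9, 1998.

\bibitem[BKRV00]{BKRV00}
A.~Blum, G.~Konjevod, R.~Ravi, and S.~Vempala. Semi-definite relaxations for
minimum bandwidth and other vertex-ordering problems. \emph{Theoretical Computer
Science} 235, 2000.

\bibitem[CCJ90]{CCJ90}
B.~N. Clark, C.~J. Colbourn, and D.~S. Johnson. Unit disk graphs. \emph{Discrete
Mathematics} 86, 1990.

\bibitem[CNR25]{CNR25}
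A.~Chang, A.~Naor, and K.~Ren. Optimal rounding for sparsest cut. In
\emph{STOC}, 2025.

\bibitem[Fei00]{Fei00}
U.~Feige. Approximating the bandwidth via volume respecting embeddings.
\emph{J. Computer and System Sciences} 60, 2000.

\bibitem[KLMN05]{KLMN05}
R.~Krauthgamer, J.~R. Lee, M.~Mendel, and A.~Naor. Measured descent: a new
embedding method for finite metrics. \emph{Geometric and Functional Analysis} 15,
2005.

\bibitem[KMW04]{KMW04}
F.~Kuhn, T.~Moscibroda, and R.~Wattenhofer. Unit disk graph approximation. In
\emph{DIALM-POMC}, 2004.

\bibitem[LSV86]{LSV86}
L.~Lov\'asz, J.~Spencer, and K.~Vesztergombi. Discrepancy of set-systems and
matrices. \emph{European J. Combinatorics} 7, 1986.

\bibitem[MOWW04]{MOWW04}
T.~Moscibroda, R.~O'Dell, M.~Wattenhofer, and R.~Wattenhofer. Virtual coordinates
for ad hoc and sensor networks. In \emph{DIALM-POMC}, 2004.

\bibitem[Nas54]{Nas54}
J.~Nash. $C^1$ isometric imbeddings. \emph{Annals of Mathematics} 60, 1954.

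\bibitem[PP11]{PP11}
S.~V. Pemmaraju and I.~A. Pirwani. Good quality virtual realization of unit disk
graphs. \emph{J. Computational Geometry} 2, 2011. Preliminary version in
\emph{ESA}, 2007.

\bibitem[Vem98]{Vem98}
S.~Vempala. Random projection: a new approach to VLSI layout. In \emph{FOCS},
1998.

\end{thebibliography}

\end{document}
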